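\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sn}[1]{\mathcal{S}_{#1}}
\newcommand{\Hn}[1]{\mathcal{H}_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The distance of permutation-invariant quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the least length of a permutation-invariant quantum code with given alphabet size $q$, dimension $K$ and distance $d$. For $K=2$ it is of order $d+d^{2}/q$. In particular, a permutation-invariant code on $n$ qubits satisfies $d(d+1)<2n$. This establishes the square-root limit on the distance conjectured by Bond et al., though with a weaker constant than theirs. The proof splits operators on the code into harmonic components, which for qubits are transvectants of binary forms. We also construct qubit codes of length at most $0.999\,d^{2}$ for all large $d$.
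\end{abstract}

\maketitle

\begin{scriptsize}
\tableofcontents
\end{scriptsize}

\section{Introduction}

A quantum code protects a $K$-dimensional state by spreading it over $n$ particles with $q$ levels each. Its \emph{distance} is at least $d$ if any $d-1$ of the particles carry no information about that state~\cite{KL}. In many physical systems the particles cannot be addressed one by one, or are lost without it being known which ones. It is then natural to encode into totally symmetric tensors. The resulting \emph{permutation-invariant codes} go back to Ruskai and Pollatsek~\cite{Rus,PR}. The same objects describe codes in a single large spin~\cite{Gro}, and codes made of $n$ photons in $q$ modes~\cite{WB,AAB2}.

Without any symmetry, there are qubit codes whose distance is proportional to their length. This leads to the question: \emph{how much distance is lost by requiring permutation invariance?}

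The known infinite families of permutation-invariant qubit codes have quadratic length. Ouyang~\cite{Ouy1,Ouy2} obtained $n=(K-1)d^{2}$. For $K=2$ and odd $d$, Aydin, Alekseyev and Barg~\cite{AAB1} lowered this to $d^{2}-d+1$. Aydin, Albert and Barg~\cite{AAB2} found much shorter codes when $q$ grows with $n$. From numerical evidence, Bond, Min\'a\v{r}, Ozols, Safavi-Naini and Visnevskyi~\cite{Bon} conjectured that qubit codes satisfy $n\ge(3d^{2}+1)/4$, so that $d=O(\sqrt n)$.

To our knowledge, the lower bounds proved so far for arbitrary permutation-invariant codes are only linear in $d$, like the Singleton bound $n\geq 2d-1$. Counting dimensions gives a quadratic bound for qubit codes on which the errors act independently, but it says nothing about \emph{degenerate} codes. Linear programs adapted to the symmetry are available~\cite{Oka,KT} and can be solved for given parameters.

Our approach has a parallel in invariant theory. To study the elasticity tensor, Olive, Kolev and Auffray~\cite{OKA} split it into harmonic tensors, turn these into binary forms by the Cartan map, and work with transvectants. We also use a harmonic decomposition, and the appendix restates it for qubits with their dictionary. A symmetric state of $n$ qubits is a binary form of degree $n$, and the conditions for distance $d$ say that certain transvectants of the code words vanish. These are the harmonic components of degree less than $d$. On the other components, the loss of one particle acts by explicit scalars. The argument in this form applies to every $q$.

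The main result, Theorem~\ref{thm:main}, gives the least possible length, up to absolute constants, for all values of $q$, $K$ and $d$. It shows that the largest distance for $K=2$ is of order $\min(n,\sqrt{qn})$. For qubits, Theorem~\ref{thm:qubits} places the least length between $d(d+1)/2$ and $0.999\,d^{2}$ when $K=2$ and $d$ is large. The order of growth predicted in~\cite{Bon} is thus proved, and the leading constant of~\cite{Ouy1,AAB1} is not optimal. We neither prove nor disprove the constant $3/4$.

Two tools are borrowed. The invariants of section~\ref{sec:invariants} and the identity between them are Rains's version~\cite{Rai} of the weight enumerators of Shor and Laflamme~\cite{SL}. The construction of codes from Tverberg's theorem in section~\ref{sec:existence} is that of~\cite{KLV,AAB2}, and only the estimates are ours. The preprints~\cite{AAB2,Bon,Oka,KT} are quoted from memory, and no proof below depends on them.

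\subsection*{Organization}

Codes are defined in section~\ref{sec:codes}, and the harmonic decomposition is described in section~\ref{sec:harmonic}. Section~\ref{sec:invariants} introduces the invariants of a code and states the results. The lower bounds on the length are proved in section~\ref{sec:lower}, and the matching codes are built in section~\ref{sec:existence}. Section~\ref{sec:qubits} contains the explicit computations for qubits. The translation into binary forms is given in an appendix.

\subsection*{Notations}

Throughout, $q,K,d\ge2$ are integers. We use the following notations:
\begin{itemize}
\item $r:=q-1$, $\ R:=K^{1/r}$ and $\Lambda:=d(d+r)/r$;
\item $\Sn{k}$ is the space of totally symmetric tensors of order $k$ on $\CC^{q}$;
\item $D_{k}:=\binom{k+r}{r}$ is its dimension, so that $D_{k}/D_{k-1}=(k+r)/k$;
\item $n_{0}$ is the least integer such that $D_{n_{0}}\ge K$;
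\item $\norm{X}$ is the Hilbert--Schmidt norm of an operator $X$.
\end{itemize}

\section{Symmetric states and quantum codes}
\label{sec:codes}

We regard $\Sn{n}$ as a subspace of $(\CC^{q})^{\otimes n}$. For $X\in\End(\Sn{n})$ and $0\le k\le n$, the partial trace of $X$ over $n-k$ factors does not depend on which factors are chosen. It is an operator $X^{(k)}\in\End(\Sn{k})$, called the $k$-th \emph{marginal} of $X$.

\begin{defn}
An $((n,K,d))_{q}$ \emph{code} is a $K$-dimensional subspace of $\Sn{n}$ whose orthogonal projector $P$ has the following property: $PEP$ is a multiple of $P$ for each operator $E$ acting on at most $d-1$ factors. The least $n$ for which such a code exists is denoted by $n(q,K,d)$.
\end{defn}

All codes in this paper are therefore permutation-invariant. The definition is equivalent to
\begin{equation}\label{eq:KL}
X^{(k)}=0\quad\text{for all } k\le d-1\text{ and all traceless } X=PXP .
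\end{equation}

\begin{rem}
For $q=2$, these are the codes in a spin $n/2$ that detect all polynomials of degree less than $d$ in the angular momentum. For any $q$, they are the codes with $n$ photons in $q$ modes that correct the loss of $d-1$ photons. Our results apply to both settings.
\end{rem}

\section{Harmonic decomposition}
\label{sec:harmonic}

An operator $X\in\End(\Sn{k})$ is determined by its \emph{symbol}
\[
p_{X}(z):=\langle z^{\otimes k},Xz^{\otimes k}\rangle,\qquad z\in\CC^{q},
\]
and every polynomial of bidegree $(k,k)$ in $(z,\bar z)$ is a symbol. Set
\[
\rho:=\sum_{i}z_{i}\bar z_{i},\qquad \triangle:=\sum_{i}\frac{\partial^{2}}{\partial z_{i}\,\partial\bar z_{i}},
\]
and let $\Hn{L}$ be the space of polynomials of bidegree $(L,L)$ annihilated by $\triangle$.

Let $\tau:\End(\Sn{k})\to\End(\Sn{k-1})$ be the partial trace over one factor. Writing $p_{X}$ in coordinates gives $p_{\tau X}=k^{-2}\triangle p_{X}$. The adjoint of $\tau$ sends $Y$ to the compression of $Y\otimes I$ to $\Sn{k}$, and so $p_{\tau^{*}Y}=\rho\,p_{Y}$.

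\begin{prop}\label{prop:harmonic}
We have an orthogonal decomposition
\[
\End(\Sn{k})=\bigoplus_{L=0}^{k}\rho^{k-L}\Hn{L},\qquad X=\sum_{L=0}^{k}X_{L}.
\]
The map $\tau$ preserves the index $L$, and
\begin{equation}\label{eq:multiplier}
\norm{\tau X_{L}}^{2}=\frac{(k-L)(k+L+r)}{k^{2}}\,\norm{X_{L}}^{2}.
\end{equation}
\end{prop}

\begin{proof}
The space $\End(\Sn{k})$ is the sum of $\ker\tau=\Hn{k}$ and of the image of $\tau^{*}$. By induction on $k$, it is spanned by the spaces $\rho^{k-L}\Hn{L}$. If $p$ has bidegree $(m,m)$, then $\triangle(\rho p)=\rho\triangle p+(q+2m)p$. Iterating, we find
\[
\triangle(\rho^{j}h)=j(j+2L+r)\,\rho^{j-1}h,\qquad h\in\Hn{L}.
\]
Hence the self-adjoint operator $\tau^{*}\tau=k^{-2}\rho\triangle$ acts on $\rho^{k-L}\Hn{L}$ by the scalar in~\eqref{eq:multiplier}. These scalars decrease strictly with $L$, which gives the orthogonality.
\end{proof}

\begin{lem}\label{lem:decay}
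Let $X\in\End(\Sn{n})$ and $1\le k\le n$. Then
\begin{equation}\label{eq:monotone}
D_{k-1}\norm{X^{(k-1)}}^{2}\le D_{k}\norm{X^{(k)}}^{2}.
\end{equation}
If moreover $X^{(d-1)}=0$ and $k\ge d$, then
\begin{equation}\label{eq:decay}
\norm{X^{(k-1)}}^{2}\le\theta_{k}\norm{X^{(k)}}^{2},\qquad
\theta_{k}:=\frac{(k-d)(k+d+r)}{k^{2}} .
\end{equation}
\end{lem}

\begin{proof}
The largest scalar in~\eqref{eq:multiplier} is $(k+r)/k=D_{k}/D_{k-1}$, which gives~\eqref{eq:monotone}. Each of the partial traces leading from $X^{(k)}$ to $X^{(d-1)}$ is injective on the components with $L\le d-1$. So if $X^{(d-1)}=0$, then $X^{(k)}$ has only components with $L\ge d$, and on those the scalar is at most $\theta_{k}$.
\end{proof}

\begin{rem}
A direct computation gives
\begin{equation}\label{eq:theta}
1-\theta_{k}=\frac{r(\Lambda-k)}{k^{2}} .
\end{equation}
The constraint imposed by the distance therefore forces a strict contraction for all $d\le k<\Lambda$, far beyond $k=d$ when $q$ is small. This is the source of the quadratic bounds.
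\end{rem}

\section{Polynomial invariants of a code}
\label{sec:invariants}

Let $P$ be the projector of a code. For $0\le k\le n$, we define two $\mathrm{U}(q)$-invariants,
\[
A_{k}:=\norm{P^{(k)}}^{2}>0,\qquad B_{k}:=\sum_{X}\norm{X^{(k)}}^{2},
\]
where $X$ runs over an orthonormal basis of the traceless operators on the code.

\begin{lem}[Rains~\cite{Rai}]\label{lem:rains}
We have $KB_{k}=KA_{n-k}-A_{k}$.
\end{lem}

\begin{proof}
Let $\psi_{1},\dotsc,\psi_{K}$ be an orthonormal basis of the code. Write $\psi_{i}$ as a matrix $M_{i}$ whose rows correspond to $k$ factors and whose columns correspond to the others. The $k$-th marginal of $\ket{\psi_{i}}\bra{\psi_{j}}$ is $M_{i}M_{j}^{*}$, and
\[
\sum_{i,j}\norm{M_{i}M_{j}^{*}}^{2}=\tr\Big(\sum_{i}M_{i}^{*}M_{i}\Big)^{2}=A_{n-k}.
\]
The left-hand side does not depend on the orthonormal basis of operators on the code. In a basis made of $P/\sqrt K$ and of traceless operators, it equals $A_{k}/K+B_{k}$.
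\end{proof}

Comparing these invariants at two consecutive values of $k$ leads to the following results.

\begin{thm}\label{thm:main}
For all $q,K,d\ge2$,
\[
\frac{1}{17}\,(n_{0}+R\Lambda)\le n(q,K,d)\le10^{5}\,(n_{0}+R\Lambda),
\]
where $R\Lambda=K^{1/(q-1)}\,d(d+q-1)/(q-1)$.
\end{thm}

The term $n_{0}$ is the length needed just to store $K$ states, and $R\Lambda$ is the cost of the distance. For $K=2$ we have $n_{0}=1$ and $R\le2$, so the least length is of order $d+d^{2}/q$.

\begin{thm}\label{thm:qubits}
Let $q=2$.
\begin{enumerate}
\item Every $((n,K,d))_{2}$ code satisfies $d(d+1)<2n$. More precisely,
\[
d(d+1)\le\frac{2(n+1)(n+2)}{n+5}\ \ (n\text{ odd}),\qquad
d(d+1)\le\frac{2n(n+2)}{n+4}\ \ (n\text{ even}).
\]
\item Every $((n,K,d))_{2}$ code satisfies $Kd(d+1)<4(n+2)$.
\item For all sufficiently large $d$, we have $n(2,2,d)\le0.999\,d^{2}$.
\end{enumerate}
\end{thm}

By (2), the codes of length $(K-1)d^{2}$ in~\cite{Ouy2} are optimal within a factor of $4$, for all $K$ and $d$. Table~\ref{tab:bounds} compares (1) with the other values mentioned in the introduction.

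\begin{table}[h]
\centering
\begin{tabular}{l||cccc}
$d$ & 3 & 5 & 7 & 9\\ \hline\hline
Singleton bound & 5 & 9 & 13 & 17\\
Theorem~\ref{thm:qubits} (1) & 7 & 17 & 30 & 47\\
Conjecture of~\cite{Bon} & 7 & 19 & 37 & 61\\
Codes of~\cite{AAB1} & 7 & 21 & 43 & 73
\end{tabular}
\medskip
\caption{Bounds on the length $n(2,2,d)$.}
\label{tab:bounds}
\end{table}

\section{Lower bounds on the length}
\label{sec:lower}

All our lower bounds come from one family of inequalities.

\begin{thm}\label{thm:inequality}
Every $((n,K,d))_{q}$ code satisfies
\begin{equation}\label{eq:singleton}
K\le\frac{D_{n-k}}{D_{k}},\qquad 1\le k\le d-1,
\end{equation}
and
\begin{equation}\label{eq:fundamental}
K\left(1-\frac{k\,(n+q)}{\Lambda\,(n-k+q)}\right)\le\frac{D_{n-k}}{D_{k}},\qquad 1\le k\le\frac{n+1}{2}.
\end{equation}
\end{thm}

\begin{proof}
Set $U_{k}:=D_{k}A_{k}$. By~\eqref{eq:monotone}, this positive sequence is nondecreasing.

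For $k\le d-1$ we have $B_{k}=0$ by~\eqref{eq:KL}, and hence $A_{k}=KA_{n-k}$. As $K\ge2$, this cannot hold for both $k$ and $n-k$. Taking $k=\lfloor n/2\rfloor$ shows that $n\ge2d-1$. Thus $k\le d-1$ implies $k\le n-k$, and
\[
K=\frac{A_{k}}{A_{n-k}}=\frac{U_{k}}{U_{n-k}}\,\frac{D_{n-k}}{D_{k}}\le\frac{D_{n-k}}{D_{k}}.
\]
This proves~\eqref{eq:singleton}, and also~\eqref{eq:fundamental} for $k\le d-1$.

Now let $d\le k\le(n+1)/2$ and $m:=n-k$, so that $m\ge k-1$. Applying~\eqref{eq:decay} to each traceless operator on the code gives $B_{k-1}\le\theta_{k}B_{k}$. By Lemma~\ref{lem:rains}, this reads
\[
K(A_{m+1}-\theta_{k}A_{m})\le A_{k-1}-\theta_{k}A_{k}.
\]
We use $U_{m+1}\ge U_{m}$ on the left. On the right we use $U_{k}\ge U_{k-1}$ and $\theta_{k}\ge0$. We obtain
\begin{equation}\label{eq:step}
K\,\frac{U_{m}}{D_{m}}\left(\frac{D_{m}}{D_{m+1}}-\theta_{k}\right)
\le\frac{U_{k-1}}{D_{k}}\left(\frac{D_{k}}{D_{k-1}}-\theta_{k}\right).
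\end{equation}
By~\eqref{eq:theta}, the two brackets are
\begin{align*}
\frac{D_{k}}{D_{k-1}}-\theta_{k}&=\frac rk+\frac{r(\Lambda-k)}{k^{2}}=\frac{r\Lambda}{k^{2}},\\
\frac{D_{m}}{D_{m+1}}-\theta_{k}&=-\frac{r}{m+q}+\frac{r(\Lambda-k)}{k^{2}}
=\frac{r\Lambda}{k^{2}}\left(1-\frac{k(n+q)}{\Lambda(m+q)}\right).
\end{align*}
The first is positive, and $U_{k-1}\le U_{m}$. Dividing~\eqref{eq:step} by $r\Lambda U_{m}/(k^{2}D_{m})$ gives~\eqref{eq:fundamental}.
\end{proof}

\begin{ex}
Inequality~\eqref{eq:fundamental} can be an equality. For the $((7,2,3))_{2}$ codes of~\cite{PR} and $k=4$, both sides are $4/5$. For the $((3,2,2))_{3}$ code of~\cite{WB} and $k=2$, both sides are $1/2$.
\end{ex}

\begin{ex}
Suppose that a code has the Singleton length $n=2d-1$. For $k=d$, inequality~\eqref{eq:fundamental} becomes $Kd^{2}/(d+r)^{2}\le d/(d+r)$. Such a code therefore needs an alphabet of size $q\ge(K-1)d+1$.
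\end{ex}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider an $((n,K,d))_{q}$ code. Set
\[
y:=(K/2)^{1/r}\ge1,\qquad k:=\left\lceil\frac{n}{1+y}\right\rceil .
\]
Then $1\le k\le(n+1)/2$ and $n-k\le yk$, so
\[
\frac{D_{n-k}}{D_{k}}=\prod_{i=1}^{r}\frac{n-k+i}{k+i}\le y^{r}=\frac K2 .
\]
By~\eqref{eq:singleton}, this forces $k\ge d\ge2$. By~\eqref{eq:fundamental} and the inequality $n+q\le2(n-k+q)$, it also forces
\[
\frac12\le\frac{k(n+q)}{\Lambda(n-k+q)}\le\frac{2k}{\Lambda}.
\]
Since $y\ge R/2$, we conclude that
\[
n>(1+y)(k-1)\ge\frac{yk}{2}\ge\frac{R\Lambda}{16}.
\]
We also have $n\ge n_{0}$, and therefore $17n\ge n_{0}+R\Lambda$.
\end{proof}

\section{Existence of codes}
\label{sec:existence}

In this section and the next, we write $s:=d-1$. The space $\Sn{n}$ has an orthonormal basis of normalized monomials $\ket{\alpha}$, where $\alpha\in\NN^{q}$ and $|\alpha|=n$. We shall use Tverberg's theorem~\cite{Tve}: \emph{any family of at least $(K-1)D+1$ points in $\RR^{D-1}$ can be split into $K$ parts whose convex hulls have a common point.}

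\begin{prop}\label{prop:existence}
An $((n,K,d))_{q}$ code exists as soon as
\begin{equation}\label{eq:sufficient}
D_{n}\ge KD_{s}\,\min\big(D_{s}^{2},\,4^{r}D_{s}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be the number of vectors $v\in\ZZ^{q}$ with $\sum v_{i}=0$ and $\sum|v_{i}|\le2s$. Each of them is a difference of two multi-indices of weight $s$, so $N\le D_{s}^{2}$. Each is also determined by the signs and the absolute values of its first $r$ coordinates, so $N\le2^{r}D_{2s}\le4^{r}D_{s}$.

Choose a maximal set $\mathcal A$ of multi-indices of weight $n$ whose mutual $\ell^{1}$-distances exceed $2s$. By maximality, it has at least $D_{n}/N\ge KD_{s}$ elements. An operator acting on $s$ factors moves a multi-index by at most $2s$. Hence $(\ket\alpha\bra\beta)^{(s)}=0$ for distinct $\alpha,\beta\in\mathcal A$.

The marginal $\sigma_{\alpha}:=(\ket\alpha\bra\alpha)^{(s)}$ commutes with the diagonal torus of $\mathrm{U}(q)$, so it is diagonal. It is real and has trace $1$. The $\sigma_{\alpha}$ thus lie in a real affine space of dimension $D_{s}-1$. Tverberg's theorem provides a partition $\mathcal A=\mathcal A_{1}\sqcup\dotsb\sqcup\mathcal A_{K}$ and weights $w_{\alpha}\ge0$, with sum $1$ on each part, such that $\sigma:=\sum_{\alpha\in\mathcal A_{i}}w_{\alpha}\sigma_{\alpha}$ does not depend on $i$. The vectors $\psi_{i}:=\sum_{\alpha\in\mathcal A_{i}}\sqrt{w_{\alpha}}\,\ket\alpha$ are orthonormal and satisfy $(\ket{\psi_{i}}\bra{\psi_{j}})^{(s)}=\delta_{ij}\sigma$. This is~\eqref{eq:KL}.
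\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $j\ge1$, the usual estimates for binomial coefficients give
\[
(1+j/r)^{r}\le D_{j}\le e^{r}(1+j/r)^{r},\qquad
(1+r/j)^{j}\le D_{j}\le e^{j}(1+r/j)^{j}.
\]
By the first pair, the right-hand side of~\eqref{eq:sufficient} is at most $\big(4e^{2}R(1+s/r)^{2}\big)^{r}$. Since $4e^{2}<30$, we get
\begin{equation}\label{eq:first}
n(q,K,d)\le30R\,(r+s)^{2}/r+1 .
\end{equation}
Set $j:=\max(n_{0},s)$, and note that $j\le n_{0}+R\Lambda$. There are three cases.

If $s\ge r$, then $(r+s)^{2}/r\le2\Lambda$, and~\eqref{eq:first} gives $n(q,K,d)\le60R\Lambda+1$.

If $s<r\le200j$, we use $K\le D_{n_{0}}$, which implies $Rr\le e(r+n_{0})\le201ej$. Then~\eqref{eq:first} gives $n(q,K,d)\le120Rr+1\le10^{5}j$.

If $r>200j$, we use the inequality $e(1+x)\le(1+x/8)^{2}$, valid for $x\ge200$. It gives
\[
KD_{s}^{3}\le D_{j}^{4}\le\big(e(1+r/j)\big)^{4j}\le\big(1+r/(8j)\big)^{8j}\le D_{8j},
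\]
so that $n(q,K,d)\le8j$.
\end{proof}

\section{Explicit computations for qubits}
\label{sec:qubits}

We now take $q=2$, so that $D_{k}=k+1$ and $\Lambda=d(d+1)$.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:qubits} (1)]
Passing to a subspace, we may assume that $K=2$. We apply~\eqref{eq:fundamental} with $k=\lceil n/2\rceil$. Its right-hand side is $k/(k+1)$ for odd $n$, and $1$ for even $n$. In both cases the inequality rearranges to $\Lambda\le2k(n+2)/(k+2)$. These are the two stated bounds, and each is less than $2n$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubits} (2)]
Inequality~\eqref{eq:singleton} with $k=1$ gives $n\ge2K$. Hence $\kappa:=2(n+2)/(K+2)$ is at least $3$. Write $\kappa=k+\delta$, with $k$ an integer and $0<\delta\le1$. Then $2\le k\le(n+1)/2$. Set $y:=(n+2-k)/k$, so that
\[
0<y-\frac K2=(y+1)\frac{\delta}{\kappa}\le\frac{y+1}{k+1}.
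\]
In these terms, \eqref{eq:fundamental} reads
\[
K-\frac{K(n+2)}{\Lambda y}\le y-\frac{y+1}{k+1}.
\]
If we had $4(n+2)\le K\Lambda$, it would follow that
\[
\frac{y+1}{k+1}\le\frac{(y-K/2)^{2}}{y}\le\frac{(y+1)^{2}}{y(k+1)^{2}},
\]
that is, $k+1\le1+1/y$. This is impossible, since $k\ge2$ and $y>1$.
\end{proof}

\subsection{Shorter codes}

The code words of~\cite{Ouy1} have binomial amplitudes on monomials spaced $d$ apart. We keep the amplitudes and reduce the spacing. New conditions appear, and we satisfy them by adjusting the phases. Set
\[
\nu:=\lceil d/1000\rceil,\qquad g:=d-\nu,\qquad n:=gd\le0.999\,d^{2}.
\]
We write $\ket x$ for the normalized monomial $\ket{(n-x,x)}$, and we look for orthonormal code words of the form
\[
\psi_{\epsilon}:=2^{-(d-1)/2}\sum_{j\equiv\epsilon\ (\mathrm{mod}\ 2)}\binom dj^{1/2}u_{j}\,\ket{gj},\qquad \epsilon=0,1,\quad|u_{j}|=1 .
\]

Let $\mu:=(d-1)/2$. Let $\mathcal Z$ be the multiset made of the numbers $\mu+l/g$ for $1\le l\le g$, together with the numbers $\mu+l$ and $\mu+1+l$ for all integers $l\ge1$. All of them exceed $\mu$, so
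\[
w(z):=\prod_{c\in\mathcal Z}\big(1-z^{2}/c^{2}\big)^{1/2},\qquad w(0)=1,
\]
is holomorphic near the disc $|z|\le\mu$. The points $j-\mu$, for $0\le j\le d-1$, fall into two classes according to the parity of $j$. We list a given class as $z_{j}=z_{0}+2j$, where $|z_{0}|\le1$ and $j$ runs over the integers such that $|z_{j}|\le\mu$.

\begin{lem}\label{lem:reduction}
Suppose that, for each of the two classes, there are complex numbers $v_{j}$ of modulus $1$ such that
\begin{equation}\label{eq:phases}
\sum_{j}w(z_{j})\,v_{j}\,(z_{j}/\mu)^{a}=0,\qquad0\le a<\nu .
\end{equation}
Then the $u_{j}$ can be chosen so that $\psi_{0},\psi_{1}$ span an $((n,2,d))_{2}$ code.
\end{lem}

\begin{proof}
Up to taking adjoints, it is enough to test the operators $E=\ket{a+l}\bra a$ on $\Sn{s}$, with $l\ge0$ and $0\le a\le s-l$. Splitting $\ket x$ between the first $s$ factors and the others, we see that the only nonzero matrix elements of $E$ are
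\[
\bra{x+l}E\ket x=\mathrm{const}\cdot\frac{\binom{n-s}{x-a}}{\sqrt{\binom nx\binom n{x+l}}}=h_{l}(x)\,p(x),\qquad
h_{l}(x):=\frac{\binom{n-l}{x}}{\sqrt{\binom nx\binom n{x+l}}}.
\]
Here $p$ is a multiple of the product of the falling factorials of $x$ and of $n-l-x$, of orders $a$ and $s-l-a$. It is a polynomial of degree $s-l$.

Since $2g>s$, only $l=0$ and $l=g$ contribute. For $l=0$, the off-diagonal entries $\bra{\psi_{0}}E\ket{\psi_{1}}$ and $\bra{\psi_{1}}E\ket{\psi_{0}}$ vanish. The diagonal entries agree, because $h_{0}=1$ and $\sum_{j}(-1)^{j}\binom dj p(gj)=0$ when $\deg p<d$.

For $l=g$, the diagonal entries vanish by parity. The two off-diagonal entries are proportional to
\[
\sum_{j\equiv\epsilon}W_{j}\,\bar u_{j+1}u_{j}\,p(gj),\qquad
W_{j}:=\binom dj^{1/2}\binom d{j+1}^{1/2}h_{g}(gj),
\]
where $\deg p=\nu-1$. With $z=j-\mu$, the number $W_{j}^{2}$ is a constant multiple of
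\[
\frac{\prod_{l=1}^{g}\big((\mu+l/g)^{2}-z^{2}\big)}{\Gamma(\mu+1+z)\,\Gamma(\mu+1-z)\,\Gamma(\mu+2+z)\,\Gamma(\mu+2-z)} .
\]
The product formula $\Gamma(c)^{2}/(\Gamma(c+z)\Gamma(c-z))=\prod_{l\ge0}(1-z^{2}/(c+l)^{2})$ shows that $W_{j}$ is a constant multiple of $w(j-\mu)$. Finally, the $d$ phases $\bar u_{j+1}u_{j}$ can be prescribed freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubits} (3)]
Fix a class and let $d$ be large. We seek $v_{j}=i^{j}e^{i\varphi_{j}}$, with $\varphi_{j}$ real and equal to zero unless $0\le j<2\nu$. The left-hand sides of~\eqref{eq:phases} define a map $F:\RR^{2\nu}\to\CC^{\nu}$. We use maximum norms on both spaces.

\emph{Estimates on $w$.} The sum $\sigma:=\sum_{c\in\mathcal Z}c^{-2}$ is asymptotic to $4g/d^{2}+4/d$, so $7/d\le\sigma\le9/d$. For $|\zeta|\le1$ we have $|1-\zeta|\le\exp(-\operatorname{Re}\zeta+|\zeta|/2)$, and for $0\le\zeta\le1/4$ we have $1-\zeta\ge e^{-2\zeta}$. Therefore, for real $x$ and $y$,
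\begin{equation}\label{eq:w}
|w(x+iy)|\le e^{\sigma(3y^{2}-x^{2})/4}\ \ (|x+iy|\le\mu),\qquad
w(x)\ge e^{-\sigma x^{2}}\ \ (|x|\le\mu/2).
\end{equation}

\emph{The value $F(0)$ is small.} Consider a rectangle whose horizontal sides lie on $y=\pm d/20$, and whose vertical sides pass midway between consecutive points $z_{j}$, with $\mu/2\le|x|\le\mu/2+2$. It is contained in the disc $|z|\le\mu$. The terms of $F(0)_{a}$ with $z_{j}$ inside the rectangle add up to
\[
\frac12\oint w(z)\,(z/\mu)^{a}\,\frac{e^{i\pi(z-z_{0})/4}}{e^{i\pi(z-z_{0})}-1}\,dz .
\]
On the contour, the fraction has modulus at most $2e^{-\pi|y|/4}$, and $3\sigma y^{2}/4\le\pi|y|/8$. By~\eqref{eq:w}, the integrand is at most $2\exp(-\sigma x^{2}/4-\pi|y|/8)$. The horizontal sides contribute $O(de^{-\pi d/160})$. The vertical sides, and the terms outside the rectangle, contribute $O(de^{-d/10})$. Hence
\[
\norm{F(0)}_{\infty}\le e^{-d/60}.
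\]

\emph{The differential is invertible.} The differential of $F$ at $0$ is
\[
(T\varphi)_{a}=\sum_{0\le j<2\nu}i^{j+1}w(z_{j})\,(z_{j}/\mu)^{a}\,\varphi_{j}.
\]
Its real part involves only the odd indices $j$, and its imaginary part only the even ones. Up to the factors $\pm w(z_{j})$, each part is a $\nu\times\nu$ Vandermonde system, with nodes in $[-1,1]$ spaced $4/\mu$ apart. For the $l$-th Lagrange polynomial of such nodes, with $0\le l<\nu$, the absolute values of the coefficients add up to at most
\[
\frac{2^{\nu-1}(\mu/4)^{\nu-1}}{l!\,(\nu-1-l)!}\le\frac{\mu^{\nu-1}}{(\nu-1)!}\le\Big(\frac{e\mu}{\nu}\Big)^{\nu}\le(500e)^{\nu}.
\]
For $0\le j<2\nu$ we have $|z_{j}|\le4\nu$, so $w(z_{j})\ge e^{-144\nu^{2}/d}$ by~\eqref{eq:w}. As $\log(500e)<7.22$, the norm of $T^{-1}$ is at most $e^{0.00737d+O(1)}$, and hence at most $M:=e^{d/130}$.

\emph{Conclusion.} Let $\eta:=2Me^{-d/60}$. On the ball $\norm{\varphi}_{\infty}\le\eta$, the remainder $G(\varphi):=F(\varphi)-F(0)-T\varphi$ has Lipschitz constant at most $2\nu\eta$, because $0<w(z_{j})\le1$. For large $d$,
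\[
2\nu\eta M=4\nu\,e^{d/65-d/60}\le\tfrac12 .
\]
Thus $\varphi\mapsto-T^{-1}\big(F(0)+G(\varphi)\big)$ is a contraction of this ball into itself. Its fixed point is a zero of $F$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\appendix

\section{Binary forms and transvectants}

Let $q=2$, so that $\Sn{n}$ is the space of binary forms of degree $n$. Through the Hopf map $\CC^{2}\to\RR^{3}$, the space $\Hn{L}$ becomes the space of complex harmonic polynomials of degree $L$ in three variables. The Cartan map identifies the latter equivariantly with $\Sn{2L}$~\cite[Theorem~5.1]{OKA}. Proposition~\ref{prop:harmonic} then takes the form
\[
\End(\Sn{n})\simeq\Sn{0}\oplus\Sn{2}\oplus\dotsb\oplus\Sn{2n}.
\]
For a binary form $f$, set $\tilde f(u,v):=\bar f(-v,u)$, where the bar conjugates the coefficients. Recall that the \emph{transvectant} $(\cdot,\cdot)_{n-L}$ is, up to a factor, the equivariant projection $\Sn{n}\otimes\Sn{n}\to\Sn{2L}$.

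\begin{prop}
Orthonormal forms $f_{1},\dotsc,f_{K}\in\Sn{n}$ span an $((n,K,d))_{2}$ code, where $d\le n+1$, if and only if there are forms $c_{L}\in\Sn{2L}$ such that
\[
(f_{i},\tilde f_{j})_{n-L}=\delta_{ij}\,c_{L},\qquad0\le L\le d-1 .
\]
\end{prop}

\begin{proof}
The map $f\mapsto\tilde f$ is antilinear and commutes with $\mathrm{SU}(2)$. So $f\otimes\tilde h\mapsto\ket f\bra h$ is an equivariant isomorphism from $\Sn{n}\otimes\Sn{n}$ onto $\End(\Sn{n})$. Each $\Sn{2L}$ occurs exactly once. By Schur's lemma, the $L$-th harmonic component of $\ket f\bra h$ corresponds to a fixed nonzero multiple of $(f,\tilde h)_{n-L}$. By Proposition~\ref{prop:harmonic}, condition~\eqref{eq:KL} says exactly that the components with $L\le d-1$ vanish for all traceless operators on the code.
\end{proof}

\end{document}
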